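\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb R}
\newcommand{\Mn}{\mathcal M^n}
\newcommand{\Mnpos}{\mathcal M^n_{>0}}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf J}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{^{\mathsf T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{theoremIOSY}{Theorem IOSY}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Pooling Markets: Ordinal Foundations for the Aggregate Likelihood Ratio and Its Weighted Versions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
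This paper axiomatizes the aggregate likelihood ratio (ALR), a measure of assortative matching, without placing its numerator or denominator in the axioms. The key axiom is ordinal: when two equally assortative markets are pooled, the outcome depends only on their common level and on the sorting between them. Among continuous, scale-invariant indices that treat all random matchings alike, this axiom characterizes the similarity-weighted ALRs and one limiting family, up to monotone transformations. The weights are derived and are unique up to scale. We also classify the indices that remain when random matchings need not be treated alike, and we obtain an ordinal axiomatization of ALR itself. Finally, we prove a cardinal theorem that contains two axiomatizations of Imamura, Otani, Sugano, and Yokote as special cases.
\end{abstract}

\section{Introduction}

Whether partners are more alike in one market than in another depends on how one corrects for differences in the two populations. The \emph{aggregate likelihood ratio} (ALR) makes this correction by dividing the mass $\sigma$ of same-type couples by the mass $\rho$ that random matching would produce. Other corrections, such as subtracting $\rho$, rank markets differently. An axiomatization should explain why one would use this ratio.

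\citet{chiappori2025changes} proposed an axiomatization of ALR. \citet{imamura2025}, henceforth IOSY, showed that it fails as stated, repaired it in two ways, and extended one of the repairs to weighted ALRs. Each of these results uses an axiom that contains part of the formula being characterized. Random Decomposability prescribes $\rho$ as the weight of a submarket. Random-Benchmark Monotonicity says that the index rises with $\sigma$ and falls with $\rho$; for a scale-invariant index, this already makes it a function of $\sigma/\rho$. In the weighted case, the similarity weights are also written into the axioms.

This paper derives the numerator, the denominator, and the weights from a requirement on pooling. Sorting in a country with two regions has two sources. Couples may sort within each region, and similar men and women may live in the same region. The second source is what would remain if couples were rematched at random inside each region. Our axiom, \emph{Aggregativity}, says that if the regions are equally assortative, national assortativeness is determined by their common level and by this between-region level. It involves only indifference comparisons and does not say how the two levels combine. We make four contributions, each valid for any number of types.

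First, we characterize the class of weighted ALRs. A nonconstant index satisfies Scale Invariance, Continuity, Aggregativity, and \emph{Random Neutrality} (all random matchings are equally assortative) if and only if it is a monotone transformation of a weighted ALR or of a member of one explicit limiting family (Theorem~\ref{thm:weighted}). No monotonicity, symmetry, or linearity is assumed, and the index determines the weights up to scale.

Second, we dispense with Random Neutrality. Provided that the index responds to who matches with whom, the only further solutions are indices that ignore between-market sorting entirely (Theorem~\ref{thm:dichotomy}). Under the usual symmetry and monotonicity axioms, the complete list consists of the normalized trace and a one-parameter family that runs from ALR to Cohen's kappa (Proposition~\ref{prop:symmetric}).

Third, we obtain an ordinal counterpart of IOSY's main theorem. If Aggregativity replaces Random Decomposability and their other five axioms are kept, exactly two rankings survive, those of ALR and of the normalized trace. Random Neutrality selects ALR (Theorem~\ref{thm:alr}).

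Fourth, we strengthen the cardinal results. Theorem~\ref{thm:onesided} weakens Random Decomposability to two of its consequences, neither of which involves $\rho$. It implies both Theorem~1 and Theorem~3 of IOSY.

Section~\ref{sec:setup} introduces the axioms. Section~\ref{sec:weighted} treats weighted ALRs, Section~\ref{sec:alr} treats ALR, and Section~\ref{sec:conclusion} closes with the limits of the analysis.

\subsection*{Related literature}

ALR has been applied to educational sorting by \citet{greenwood2014} and \citet{eika2019}, and its similarity-weighted version is due to \citet{choi2025}. The closest work to ours is that of \citet{chiappori2025changes} and IOSY, from whom we take the framework and all axioms in Section~\ref{sec:axioms}. In particular, we follow IOSY in using Full Heterogamy and Continuity to eliminate unwanted solutions. Their Theorem~4 characterizes the weighted ALR of a prescribed weight matrix that satisfies a pairwise assortativity condition. Our Theorem~\ref{thm:weighted} characterizes the whole class and needs no such condition.

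Our pooling axioms adapt ideas from other fields. Aggregativity is modeled on the aggregative inequality indices of \citet{shorrocks1984}. Measuring a between-group component by removing all within-group variation is also standard in inequality measurement; see \citet{foster2000}. Convexity of indifference sets is the betweenness property of \citet{chew1983} and \citet{dekel1986}, and Lemma~\ref{lem:convex} is a standard fact from that theory. Random Neutrality is called the constant-baseline property in work on network homophily \citep{mironov2024}.

The indices we obtain include kappa and weighted kappa \citep{cohen1960,cohen1968}, the discrete assortativity coefficient \citep{newman2003}, and modularity \citep{newman2004}. We are not aware of an earlier characterization of the class formed by these measures and ALR.

\section{Framework}\label{sec:setup}

Section~\ref{sec:axioms} recalls the existing axioms and results. Section~\ref{sec:pooling} introduces the pooling axioms, and Section~\ref{sec:coordinates} sets up the notation used in the proofs.

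\subsection{Matching, indices, and existing axioms}\label{sec:axioms}

Each side of the market has $n\ge2$ types. A \emph{matching matrix} is a nonnegative, nonzero $n\times n$ matrix $M=(m_{ij})$, with rows indexed by men's types and columns by women's types. Its \emph{marginals} are its row sums $m_{i\cdot}$ and column sums $m_{\cdot j}$, and its total mass is $|M|$. The \emph{random rematching} of $M$ is the matrix $\bar M$ with entries $m_{i\cdot}m_{\cdot j}/|M|$. For a real matrix $W$, put
\[
\sigma_W(M):=\sum_{i,j}w_{ij}m_{ij},\qquad \rho_W(M):=\sigma_W(\bar M).
\]
We drop the subscript when $W$ is the identity. Let $\Mn$ be the set of matching matrices with $\rho(M)>0$, let $\Mnpos$ be the set of those with all entries positive, and let $\one$ be the all-one matrix.

A \emph{weight matrix} is any nonnegative, nonzero matrix. The \textbf{ALR}, the \textbf{weighted ALR} with weight matrix $W$, and the \textbf{normalized trace} are
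\[
I_L:=\frac{\sigma}{\rho},\qquad I_{L,W}:=\frac{\sigma_W}{\rho_W},\qquad I_{\tr}(M):=\frac{\sigma(M)}{|M|}.
\]
A matrix $W$ is \emph{additive} if it has the form $w_{ij}=\alpha_i+\beta_j$. This holds exactly when $\sigma_W$ depends only on the marginals, and then $\sigma_W=\rho_W$. For a nonadditive matrix $A$ and a weight matrix $V$, define on $\Mnpos$
\[
K_{A,V}:=\frac{\sigma_A-\rho_A}{\rho_V}.
\]
Thus $I_{L,W}=1+K_{W,W}$ when $W$ is nonadditive.

An \emph{index} is a real-valued function $I$ on $\Mnpos$ or on $\Mn$; each result specifies the domain. We use the following existing axioms.
\begin{itemize}
\item \textbf{Scale Invariance.} $I(\lambda M)=I(M)$ whenever $\lambda>0$.
\item \textbf{Continuity.} $I$ is continuous on its domain.
\item \textbf{Type Invariance.} $I(M^\pi)=I(M)$ for all permutations $\pi$, where $M^\pi:=(m_{\pi(i)\pi(j)})$.
\item \textbf{Marginal Monotonicity.} Let $i\ne j$, and let $M'$ be obtained from $M$ by adding $\eps\in\R$ to cells $(i,i),(j,j)$ and subtracting it from cells $(i,j),(j,i)$. If $M,M'\in\Mnpos$, then $I(M')>I(M)$ exactly when $\eps>0$.
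\item \textbf{Full Heterogamy.} $I(M)\ge I(H)$ whenever $M\in\Mnpos$ and $H$ belongs to the set $\mathcal H^n$ of matrices with zero diagonal and positive off-diagonal entries.
\item \textbf{Marginal Random Decomposability.} If $M,M'\in\Mnpos$ have the same distribution of men's types and the same distribution of women's types, then\footnote{This axiom is usually written with $\rho$ in place of total mass. The two are proportional across markets with common type distributions.}
\[
|M+M'|\,I(M+M')=|M|\,I(M)+|M'|\,I(M').
\]
\end{itemize}
The two axioms that we seek to avoid are the following.
\begin{itemize}
\item \textbf{Random Decomposability.} For all $M,M'\in\Mnpos$,
\[
\rho(M+M')I(M+M')=\rho(M)I(M)+\rho(M')I(M').
\]
\item \textbf{Random-Benchmark Monotonicity.} $I(M)\ge I(M')$ whenever $\sigma(M)\ge\sigma(M')$ and $\rho(M)\le\rho(M')$.
\end{itemize}
For comparison, we record Theorems~1 and~3 of IOSY. Our proofs do not use them.

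\begin{theoremIOSY}
Let $I:\Mn\to\R_{\ge0}$ satisfy Scale Invariance, Marginal Monotonicity, and Continuity.
\begin{enumerate}[(a)]
\item Type Invariance, Full Heterogamy, and Random Decomposability hold if and only if $I=\alpha I_L$ with $\alpha>0$.
\item Random-Benchmark Monotonicity and Marginal Random Decomposability hold if and only if $I=\alpha I_L+\beta$ with $\alpha>0$ and $\beta\ge0$.
\end{enumerate}
\end{theoremIOSY}

\subsection{Pooling axioms}\label{sec:pooling}

In the following axioms, all matrices belong to $\Mnpos$.
\begin{itemize}
\item \textbf{Aggregativity.} If $I(M)=I(M')=I(N)=I(N')$ and $I(\bar M+\bar M')=I(\bar N+\bar N')$, then
\[
I(M+M')=I(N+N').
\]
\item \textbf{Random Neutrality.} $I(\bar M)=I(\bar N)$ for all $M$ and $N$.
\item \textbf{Responsiveness.} Every neighborhood of every $M$ contains a matrix with the same marginals as $M$ and a different index value.
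\item \textbf{Pooling Invariance.} If $I(M)=I(M')$, then $I(M+M')=I(M)$.
\item \textbf{One-Sided Pooling.} If $I(M)=I(M')$, and $M$ and $M'$ have the same type distribution on at least one side of the market, then $I(M+M')=I(M)$.
\end{itemize}

The matrix $\bar M+\bar M'$ describes the pooled population after random rematching within each market, so its index measures sorting between the markets. Aggregativity allows this component to matter in an arbitrary way. Pooling Invariance is the special case in which it does not matter at all. One-Sided Pooling asks for invariance only in a case where there is no sorting between the markets, since a common distribution on one side gives $\bar M+\bar M'=\overline{M+M'}$. Responsiveness is a weak consequence of Marginal Monotonicity. All five axioms depend only on the ranking induced by $I$.

\subsection{Coordinates and convex level sets}\label{sec:coordinates}

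A scale-invariant index on $\Mnpos$ is determined by its restriction to $\cP:=\{P\in\Mnpos:|P|=1\}$. Let $\Delta$ be the set of positive probability vectors, and let $Z$ be the space of matrices whose row and column sums vanish. Every $P\in\cP$ can be written uniquely as
\[
P=[p,q,E]:=pq\T+E\qquad(p,q\in\Delta,\ E\in Z).
\]
Then $\bar P=[p,q,0]$ and $K_{A,V}(P)=\sigma_A(E)/p\T Vq$. We write $I[p,q,E]$ for $I(P)$.

A \emph{fiber} is a subset of $\cP$ obtained by fixing both $p$ and $q$. A \emph{slice} is obtained by fixing one of them. On a slice, the two remaining coordinates are affine coordinates. Fibers, slices, and $\cP$ are convex and open in their affine hulls, and topological terms refer to these hulls.

The letters $a$ and $b$ always denote vectors whose entries sum to zero. The matrices $ab\T$ span $Z$, and
\begin{equation}\label{eq:midpoint}
\tfrac12[p+a,q+b,E]+\tfrac12[p-a,q-b,E']=\bigl[p,q,\ ab\T+\tfrac12(E+E')\bigr].
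\end{equation}
We also use the following fact, which follows by expanding $p$ and $q$ in affine bases. On a product of two convex subsets of $\Delta$ with nonempty interiors, a function that is affine in $p$ and in $q$ separately equals $p\T Bq$ for a unique matrix $B$.

\begin{lemma}\label{lem:convex}
Let $O$ be a convex set that is open in its affine hull. Let $h:O\to\R$ be continuous, and suppose that its level sets are closed under taking midpoints.
\begin{enumerate}[(a)]
\item The level sets are convex, and $h$ is weakly monotone along every segment.
\item If the level set through $P$ has empty interior, then $\sgn(h-h(P))=\sgn\ell$ on $O$ for some nonconstant affine function $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Convexity follows from dyadic approximation and continuity. If $h$ were not monotone along a segment, the intermediate value theorem would give two points with equal values and a point between them with a different value. This proves (a).

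In (b), the level set is convex with empty interior, so it lies in a hyperplane $\{\ell=0\}$. The function $h-h(P)$ has a constant nonzero sign on each of the two open sides. Monotonicity along a segment that crosses the hyperplane at $P$ makes the signs opposite. By continuity, $h=h(P)$ on the hyperplane. Replace $\ell$ by $-\ell$ if necessary.
\end{proof}

\section{Axiomatization of weighted ALR}\label{sec:weighted}

This section presents our first two contributions. Section~\ref{sec:neutral} classifies aggregative indices under Random Neutrality, and Section~\ref{sec:nonneutral} removes that assumption.

\subsection{Aggregativity with Random Neutrality}\label{sec:neutral}

\begin{theorem}\label{thm:weighted}
A nonconstant index $I:\Mnpos\to\R$ satisfies Scale Invariance, Continuity, Random Neutrality, and Aggregativity if and only if $I=f\circ K$, where $f$ is continuous and strictly monotone on the range of $K$, and either
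\begin{enumerate}[(i)]
\item $K=I_{L,W}$ for a nonadditive weight matrix $W$, or
\item $K=K_{A,V}$ for a nonadditive matrix $A$ and an additive weight matrix $V$.
\end{enumerate}
The two cases are mutually exclusive. The matrix $W$ in (i) and the matrix $V$ in (ii) are unique up to a positive factor.
\end{theorem}

Case (ii) is a limit of case (i). Adding a constant to all entries of $A$ leaves $K_{A,V}$ unchanged, so we may take $A\ge0$, and then $K_{A,V}=\lim_{\eps\downarrow0}(I_{L,V+\eps A}-1)/\eps$. A decreasing $f$ in case (i) means that $W$ measures dissimilarity. Cohen's weighted kappa, $1-I_{L,W}$, is an example.

\begin{proof}
We begin with the ``if'' direction, where only Aggregativity needs checking. The matrices $\bar M+\bar M'$ and $M+M'$ have the same marginals, and $\sigma_W(\bar M+\bar M')=\rho_W(M)+\rho_W(M')$ for every matrix $W$. Hence $K(M)=K(M')$ implies
\begin{equation}\label{eq:within-between}
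K(M+M')=\begin{cases}
K(M)\,K(\bar M+\bar M')&\text{in case (i)},\\
K(M)+K(\bar M+\bar M')&\text{in case (ii)},
\end{cases}
\end{equation}
where the second line uses the linearity of $\rho_V=\sigma_V$. Since $f$ is injective, $I$ is aggregative.

For the ``only if'' direction, subtract a constant so that $I[p,q,0]=0$ for all $p,q$. Aggregativity gives a function $F$, defined on the pairs of values that occur, such that $I(M+M')=F(I(M),I(\bar M+\bar M'))$ whenever $I(M)=I(M')$. By Scale Invariance and \eqref{eq:midpoint},
\begin{equation}\label{eq:pool}
\begin{gathered}
I[p+a,q+b,E]=I[p-a,q-b,E']=t\\
\Longrightarrow\quad I\bigl[p,q,ab\T+\tfrac12(E+E')\bigr]=F\bigl(t,I[p,q,ab\T]\bigr).
\end{gathered}
\end{equation}
Pooling a matrix with itself gives $F(t,0)=t$. Taking $E=E'=0$ gives $F(0,s)=s$ whenever $s=I[p,q,ab\T]$ with $p\pm a,q\pm b\in\Delta$. Taking $a=0$ or $b=0$ shows that level sets within a slice are closed under midpoints. By Lemma~\ref{lem:convex}, \emph{$I$ is monotone along every segment in a slice}.

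Steps 1 and 2 determine $I$ near the random matchings. Steps 3 to 5 extend the result to all of $\cP$.

\medskip\noindent
\emph{Step 1. There is a nonzero linear functional $c$ on $Z$ such that $\sgn I[p,q,E]=\sgn c(E)$.}

Let $N_{p,q}:=\{E:[p,q,E]\in\cP,\ I[p,q,E]=0\}$, a convex set containing $0$. Any $p'\in\Delta$ equals $\mu p+(1-\mu)p''$ for some $\mu\in(0,1)$ and $p''\in\Delta$. Mixing $[p,q,E]$ with $[p'',q,0]$ in their common slice gives $\mu N_{p,q}\subseteq N_{p',q}$. The same argument applies to $q$. Therefore the linear span $Z_0$ of $N_{p,q}$ does not depend on $(p,q)$.

There exist $p,q,a,b$ with $p\pm a,q\pm b\in\Delta$ and $I[p,q,ab\T]\ne0$. Otherwise, by \eqref{eq:pool}, the zero set of $I$ in $\cP$ would be closed under midpoints, and hence convex. It contains every $pq\T$, so its closure would contain all vertices of the simplex of unit-mass matrices. A convex set contains the interior of its closure, so $I$ would vanish on $\cP$, contrary to assumption.

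Fix such $p,q,a,b$. The numbers $s_\lambda:=I[p,q,\lambda ab\T]$, $0\le\lambda\le1$, fill a nondegenerate interval. By \eqref{eq:pool} with $t=0$ and $E'=0$, the function $I[p,q,\cdot\,]$ equals $s_\lambda$ on the set $\lambda ab\T+\frac12N_{p+\lambda a,q+b}$. If $Z_0=Z$, each of these sets has nonempty interior. This gives uncountably many disjoint nonempty open subsets of $Z$, which is impossible.

Thus every $N_{p,q}$ has empty interior. Lemma~\ref{lem:convex}(b), applied to each fiber, shows that $Z_0$ is the kernel of a nonzero functional $c$ and that $\sgn I=\pm\sgn c$ on each fiber. The sign $\pm$ is locally constant in $(p,q)$ by Continuity, and so it is constant. Replacing $c$ by $-c$ if necessary completes Step~1.

\medskip
Choose $A$ with $c=\sigma_A$ on $Z$; it is nonadditive. Choose $a_0,b_0$ with $a_0\T Ab_0=1$, and set
\[
G:=a_0b_0\T,\qquad a(x):=\sqrt{|x|}\,a_0,\qquad b(x):=\sgn(x)\sqrt{|x|}\,b_0.
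\]
Then $c(G)=1$ and $a(x)b(x)\T=xG$. Let $p_0=q_0$ be the uniform distribution, and put
\[
h(p,q,x):=I[p,q,xG],\qquad \varphi(x):=h(p_0,q_0,x).
\]

\noindent
\emph{Step 2. There are a weight matrix $V$ and a number $k$ such that $\sigma_V=kc$ on $Z$, with the following property. For every compact set of pairs $(p,q)$, there is $u_0>0$ such that, on that set,}
\begin{equation}\label{eq:local}
h(p,q,\,u\,p\T Vq)=\varphi(u)\qquad(|u|<u_0).
\end{equation}

Fix $\eps\in(0,1/n)$, and let $\mathcal B$ be the set of pairs $(p,q)$ with all entries at least $\eps$. For all sufficiently small $E$, uniformly on $\mathcal B$,
\begin{equation}\label{eq:reduce}
I[p,q,E]=h(p,q,c(E)).
\end{equation}
To see this, let $x=c(E)$. The matrices $[p\pm a(x),q\pm b(x),E-xG]$ are positive and have index zero by Step~1. Hence \eqref{eq:pool} gives $I[p,q,E]=F(0,h(p,q,x))=h(p,q,x)$.

Fix $x_0>0$ so small that \eqref{eq:reduce} holds on a neighborhood of $\{xG:|x|\le x_0\}$. On $\mathcal B\times[-x_0,x_0]$, the function $h$ is continuous, has the sign of $x$, and is nondecreasing in $x$. By compactness, there is $\tau>0$ such that, for $|t|<\tau$ and $(p,q)\in\mathcal B$, the solutions of $h(p,q,x)=t$ form a nonempty interval
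\[
[g_t^-(p,q),\,g_t^+(p,q)]\subset(-x_0,x_0).
\]
For fixed $q$, monotonicity along segments makes both $\{(p,x):h<t\}$ and $\{(p,x):h\ge t\}$ convex. Hence $g_t^-$ is both concave and convex in $p$. The same reasoning applies to $q$ and to $g_t^+$, so $g_t^\pm(p,q)=p\T B_t^\pm q$ for some matrices $B_t^\pm$. Because $h$ has the sign of $x$, we have $g_t^\pm\to0$ pointwise as $t\to0$, and so $B_t^\pm\to0$. Decrease $\tau$ so that
\begin{equation}\label{eq:positive}
a_0\T(A+B_t^-)b_0>0\qquad(|t|<\tau).
\end{equation}

Let $(p,q)$ be interior to $\mathcal B$, and let $a,b$ be small. Pooling the two matrices $[p\pm a,q\pm b,g_t^-(p\pm a,q\pm b)G]$ and using \eqref{eq:reduce} gives
\begin{equation}\label{eq:key}
h\bigl(p,q,\ g_t^-(p,q)+a\T(A+B_t^-)b\bigr)=F\bigl(t,h(p,q,a\T Ab)\bigr).
\end{equation}

We claim that $B_t^-=B_t^+$. If not, there are an interior $(p,q)$ and an $x$ with $g_t^-(p,q)<x<g_t^+(p,q)$. Then $h=t$ near $(p,q,x)$. Pooling the matrices $[p\pm a,q\pm b,xG]$ shows that the right-hand side of \eqref{eq:key} equals $t$ for all small $a,b$. Take $(a,b)=(a(s),b(s))$ with $s<0$ small. By \eqref{eq:positive}, the left-hand side is evaluated below $g_t^-(p,q)$ and is less than $t$. This contradiction proves the claim.

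Choose $u_0\in(0,x_0)$ such that $|\varphi(u)|<\tau$ for $|u|<u_0$. For such $u$, put
\[
D_u:=B^-_{\varphi(u)},\qquad \gamma_u:=1+a_0\T D_ub_0>0.
\]
By the claim, $x=p\T D_uq$ is the unique solution of $h(p,q,x)=\varphi(u)$. In particular, $\varphi$ is strictly increasing on $(-u_0,u_0)$ and $p_0\T D_uq_0=u$. At $(p_0,q_0)$, equation \eqref{eq:key} reads
\[
\varphi\bigl(u+a\T(A+D_u)b\bigr)=F\bigl(\varphi(u),\varphi(a\T Ab)\bigr).
\]
The choice $(a,b)=(a(s),b(s))$ gives
\begin{equation}\label{eq:F}
F(\varphi(u),\varphi(s))=\varphi(u+\gamma_us)\qquad\text{for small }s.
\end{equation}
Substituting this back and using the injectivity of $\varphi$, we obtain
\begin{equation}\label{eq:proportional}
a\T(A+D_u)b=\gamma_u\,a\T Ab.
\end{equation}
This holds for small $a,b$, and hence for all $a,b$ by bilinearity.

Now fix any interior $(p,q)$ and write $g(u):=p\T D_uq$. The function $g$ is strictly increasing, and $g(s)\to0=g(0)$ as $s\to0$. Apply \eqref{eq:key} with $(a,b)=(a(g(s)),b(g(s)))$. By \eqref{eq:F}, we get $h(p,q,g(u)+\gamma_ug(s))=\varphi(u+\gamma_us)$, that is, $g(u+\gamma_us)=g(u)+\gamma_ug(s)$. Thus, for each $|u|<u_0$ and all small $s\ne0$,
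\[
\frac{g(u+\gamma_us)-g(u)}{\gamma_us}=\frac{g(s)}{s}.
\]
By Lebesgue's theorem, the monotone function $g$ is differentiable at some $u$. Hence the right-hand side has a finite limit as $s\to0$. The same identity then shows that $g$ has this derivative at every $u$, so $g$ is linear.

It follows that $D_u=uV$ for a matrix $V$ with $p\T Vq>0$ on the interior of $\mathcal B$. This is \eqref{eq:local}. Equation \eqref{eq:proportional} gives $\sigma_V=kc$ on $Z$, with $k=a_0\T Vb_0$. The functions $h$ and $\varphi$ do not depend on $\eps$, and \eqref{eq:local} for $(p,q)$ near $(p_0,q_0)$ and small $u$ determines $V$. So $V$ does not depend on $\eps$ either. Therefore $p\T Vq>0$ on $\Delta\times\Delta$, which makes $V$ nonnegative and nonzero. This completes Step~2.

\medskip
Since $\sigma_V=kc$ on $Z$, we have $1+kK_{A,V}=I_{L,V}>0$. Define
\[
\Lambda:=\begin{cases}k^{-1}\log I_{L,V},&k\ne0,\\ K_{A,V},&k=0,\end{cases}
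\qquad
\psi(u):=\begin{cases}(e^{ku}-1)/k,&k\ne0,\\ u,&k=0.\end{cases}
\]
Then $K_{A,V}=\psi\circ\Lambda$, the function $\psi$ is strictly increasing, and
\begin{equation}\label{eq:psi}
\psi(u+s)=\psi(u)+\psi(s)+k\psi(u)\psi(s).
\end{equation}
The matrix $V$ is additive exactly when $k=0$. It therefore suffices to show that $I$ is a continuous, strictly increasing function of $\Lambda$. Put $\chi(s):=\varphi(\psi(s))$ for small $s$.

\medskip\noindent
\emph{Step 3. Let $\mathcal C\subset\mathcal O\subseteq\cP$, with $\mathcal C$ compact and $\mathcal O$ open. There is $\delta>0$ such that, for all $P\in\mathcal C$ and $|s|<\delta$, there are $P_+,P_-\in\mathcal O$ with $\Lambda(P_\pm)=\Lambda(P)-s$ and}
\[
I(P_+)=I(P_-)=t\quad\Longrightarrow\quad I(P)=F(t,\chi(s)).
\]

For $P=[p,q,E]$, set $x:=\psi(s)\,p\T Vq$, $a:=a(x)$, $b:=b(x)$, and
\begin{gather*}
v_\pm:=(p\pm a)\T V(q\pm b),\qquad z:=(c(E)-x)\frac{v_+-v_-}{v_++v_-},\\
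P_\pm:=[p\pm a,\ q\pm b,\ E-xG\pm zG].
\end{gather*}
As $s\to0$, we have $P_\pm\to P$ uniformly on $\mathcal C$. Since $v_++v_-=2(p\T Vq+kx)$, equation \eqref{eq:psi} gives
\[
K_{A,V}(P_\pm)=\frac{c(E)-x}{p\T Vq+kx}=\frac{K_{A,V}(P)-\psi(s)}{1+k\psi(s)}=\psi(\Lambda(P)-s).
\]
The midpoint of $P_+$ and $P_-$ is $P$, and $I[p,q,ab\T]=\chi(s)$ by \eqref{eq:local}. The implication now follows from \eqref{eq:pool}.

\medskip\noindent
\emph{Step 4. Continuation along a fiber.}

Fix $P^*=[p^*,q^*,E^*]$ with $u^*:=\Lambda(P^*)\ne0$, and define
\[
Q(p,q,u):=\Bigl[p,\ q,\ \psi(u)\,(p\T Vq)\frac{E^*}{c(E^*)}\Bigr],\qquad Q_u:=Q(p^*,q^*,u).
\]
Whenever $Q(p,q,u)$ is positive, $\Lambda$ takes the value $u$ there. As $u$ moves from $0$ to $u^*$, the matrix $Q_u$ traces the segment from $\bar P^*$ to $P^*$. We can therefore choose a bounded open interval $Y$ containing $0$ and $u^*$, and an open neighborhood $U$ of $p^*$, such that $Q(p,q^*,u)\in\cP$ for all $p\in U$ and all $u$ in the closure of $Y$. Let $\cP_U:=\{[p,q,E]\in\cP:p\in U\}$.

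The function $\Phi(u):=I(Q_u)$ is monotone and has the sign of $u$, so it is nondecreasing. Call $u\in Y$ \emph{good} if
\begin{equation}\label{eq:good}
\sgn\bigl(I(P)-\Phi(u)\bigr)=\sgn\bigl(\Lambda(P)-u\bigr)
\end{equation}
for all $P\in\cP_U$. By Step~1, $0$ is good. We show that every $u\in Y$ is good.

(a) \emph{If \eqref{eq:good} holds for all $P$ near $Q_u$, then $u$ is good.} On any slice, $\Lambda-u$ has the sign of the nonconstant affine function $c(E)-\psi(u)\,p\T Vq$. Suppose that \eqref{eq:good} holds near a point $R$ of the slice with $\Lambda(R)=u$. Monotonicity along segments from $R$ extends \eqref{eq:good} to all points of the slice with $\Lambda\ne u$, and continuity extends it to those with $\Lambda=u$.

Apply this first with $R=Q(p^*,q,u)$, for each $q$ near $q^*$, in the slice that fixes $q$. Then \eqref{eq:good} holds for all matrices whose women's distribution is near $q^*$. In particular, it holds near $Q(p,q^*,u)$ for each $p\in U$. A second application, in the slice that fixes $p$, proves (a).

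(b) \emph{There is $\delta>0$ such that, if $u$ is good, so is every point of $Y_u:=Y\cap(u-\delta,u+\delta)$.} Let $\mathcal C_0$ be the closure of $\{Q_v:v\in Y\}$, and let $\mathcal C\subset\cP_U$ be a compact neighborhood of $\mathcal C_0$. Take $\delta$ from Step~3 for $\mathcal C$ and $\cP_U$. Take $\delta'$ from Step~3 for $\mathcal C_0$ and the interior of $\mathcal C$.

Let $u$ be good, and let $P\in\mathcal C$ satisfy $\Lambda(P)=v\in Y_u$. Step~3 with $s=v-u$ gives $P_\pm\in\cP_U$ with $\Lambda(P_\pm)=u$. Hence $I(P_\pm)=\Phi(u)$ and $I(P)=F(\Phi(u),\chi(v-u))$. The same formula applies to $Q_v$, so
\begin{equation}\label{eq:function}
I(P)=\Phi(\Lambda(P))\qquad(P\in\mathcal C,\ \Lambda(P)\in Y_u).
\end{equation}
Applying Step~3 to $Q_{v+s}$ and using \eqref{eq:function} now gives
\begin{equation}\label{eq:recursion}
\Phi(v+s)=F(\Phi(v),\chi(s))\qquad(v,\,v+s\in Y_u,\ |s|<\delta').
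\end{equation}

Suppose that $\Phi$ is not strictly increasing on $Y_u$. Then $\Phi(v)=\Phi(v+\eta)$ for some $v,v+\eta\in Y_u$, where $\eta>0$ can be taken so small that $u+\eta\in Y_u$. By \eqref{eq:recursion}, this equality persists when $v$ is moved to $u$ in steps smaller than $\delta'$. Thus $\Phi(u)=\Phi(u+\eta)$, which contradicts \eqref{eq:good} at $Q_{u+\eta}$. So $\Phi$ is strictly increasing on $Y_u$. By \eqref{eq:function} and (a), every $v\in Y_u$ is good. This proves (b).

Since $\delta$ does not depend on $u$, every point of $Y$ is good. Consequently, $\Phi$ is strictly increasing on $Y$, and \eqref{eq:recursion} holds for all $v,v+s\in Y$ with $|s|<\min\{\delta,\delta'\}$.

\medskip\noindent
\emph{Step 5. Comparison across fibers.}

Take $P_1,P_2\in\cP$ with $0<\Lambda(P_1)\le\Lambda(P_2)$, and let $\Phi_1,\Phi_2$ be the functions that Step~4 associates with them. Both vanish at $0$. For a sufficiently large integer $m$, both satisfy \eqref{eq:recursion} with $s=\Lambda(P_1)/m$, and $F$ and $\chi$ are the same for both. Applying the recursion $m$ times gives
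\[
I(P_1)=\Phi_1(\Lambda(P_1))=\Phi_2(\Lambda(P_1))\le\Phi_2(\Lambda(P_2))=I(P_2),
\]
with equality exactly when $\Lambda(P_1)=\Lambda(P_2)$. Two negative values are handled in the same way, and Step~1 covers all other cases. Hence $I$ is a strictly increasing function of $\Lambda$. This function maps the interval $\Lambda(\cP)$ onto the interval $I(\cP)$, so it is continuous. This proves the representation.

\medskip
For exclusivity and uniqueness, recall that $I_{L,W}=1+K_{W,W}$. Suppose that $K_{A',V'}=\xi\circ K_{A,V}$ with $\xi$ injective, and take $G\in Z$ with $\sigma_A(G)=1$. Evaluating at $[p,q,xG]$ for small $x$ shows that $\xi$ is linear near zero, with slope $\sigma_{A'}(G)\,p\T Vq/p\T V'q$. This slope is nonzero and independent of $(p,q)$. Hence $V'$ is a positive multiple of $V$.
\end{proof}

Marginal Random Decomposability fixes the cardinal scale. Specifying that the two sources of sorting multiply removes the limiting family as well.

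\begin{corollary}\label{cor:cardinal}
Let $I:\Mnpos\to\R$ satisfy Scale Invariance, Continuity, and Marginal Random Decomposability.
\begin{enumerate}[(a)]
\item If $I$ is nonconstant, it satisfies Random Neutrality and Aggregativity if and only if $I=\alpha K+\beta$, with $\alpha\ne0$ and $K$ as in Theorem~\ref{thm:weighted}.
\item If $I$ is positive, it satisfies $I(M+M')=I(M)\,I(\bar M+\bar M')$ whenever $I(M)=I(M')$ if and only if $I=I_{L,W}$ for some weight matrix $W$.
\end{enumerate}
\end{corollary}

\begin{proof}
Both ``if'' directions follow from \eqref{eq:within-between}. For (a), write $I=f\circ K$. Along each line $P+xG$, both $I$ and $K$ are affine in $x$, and $K$ is nonconstant. So $f$ is locally affine on the interval $K(\cP)$, and hence affine.

For (b), taking $M'=M$ gives $I(\bar M)=1$, and Aggregativity is immediate. If $I$ is constant, then $I=1=I_{L,\one}$. Otherwise, (a) gives $I=1+\alpha\,\psi\circ\Lambda$ with $\alpha\ne0$, in the notation of the preceding proof. Applied to the matrices $P_\pm$ of Step~3, the product rule yields
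\[
1+\alpha\psi(u+s)=(1+\alpha\psi(u))(1+\alpha\psi(s))
\]
for small $u,s$. Comparison with \eqref{eq:psi} gives $\alpha=k$, so $I=1+kK_{A,V}=I_{L,V}$.
\end{proof}

\begin{remark}
The coefficients $\rho(M)/\rho(M+M')$ and $\rho(M')/\rho(M+M')$ in Random Decomposability need not add up to one, a difficulty noted by \citet{chiappori2025changes} and IOSY. Their sum is $I_L(\bar M+\bar M')$, the between-market ALR that appears in \eqref{eq:within-between}.
\end{remark}

\subsection{Aggregativity without Random Neutrality}\label{sec:nonneutral}

Every function of the marginals alone is aggregative, because $M+M'$ and $\bar M+\bar M'$ have the same marginals. Responsiveness excludes such indices, and it is enough for a complete classification.

\begin{theorem}\label{thm:dichotomy}
Let $I:\Mnpos\to\R$ satisfy Scale Invariance, Continuity, and Responsiveness. Then $I$ satisfies Aggregativity if and only if it either satisfies Pooling Invariance or has the form given in Theorem~\ref{thm:weighted}.
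\end{theorem}

\begin{proof}
Pooling Invariance implies Aggregativity, so the ``if'' direction follows from Theorem~\ref{thm:weighted}. For the converse, it suffices to prove that either Random Neutrality or Pooling Invariance holds. Define $F$ as before, and let
\[
r(p,q):=I[p,q,0],\qquad \mathcal D:=\{(I(P),I(\bar P)):P\in\cP\}.
\]
Pooling a matrix with itself gives $F(t,s)=t$ for $(t,s)\in\mathcal D$. In particular, level sets within a fiber are closed under midpoints. By Responsiveness and Lemma~\ref{lem:convex}(b), the fiber of any $P=[p,q,E]$ contains values above and below $I(P)$. Continuity and the intermediate value theorem then give the following.
\begin{enumerate}
\item[(A)] Every value near $I(P)$ is attained in every fiber whose marginals are near $(p,q)$.
\end{enumerate}

Let $S$ be a slice or $\cP$. Say that $I$ is \emph{flat in $S$} at $P$ if, near $P$ in $S$, the function $I-I(P)$ has the sign of a nonconstant affine function. By Responsiveness and Lemma~\ref{lem:convex}(b), this holds at every point of an open convex subset of $S$ in which level sets are closed under midpoints. Flatness gives a maximum principle.
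\begin{enumerate}
\item[(B)] Let $O\subseteq S$ be convex and open in its own affine hull, and let $I$ be flat in $S$ at every point of $O$. If $I|_O$ attains a maximum or a minimum, then $I|_O$ is constant.
\end{enumerate}
Indeed, at an extremizer the affine function vanishes and does not change sign nearby in $O$, so it vanishes nearby in $O$. The set of extremizers is therefore open and closed in $O$.

We first show that $I$ is flat in every slice at every point $P$. Let $P_+,P_-$ be close to $P$ in the slice, with a common index value $t$ and midpoint $Q$. Then $\frac12(\bar P_++\bar P_-)=\bar Q$, and $(t,I(\bar Q))\in\mathcal D$ by (A). Hence $I(Q)=t$, as required.

Next, suppose that $r$ attains an extremum at $(p,q)$ over an open convex neighborhood $U\times U'$. Apply (B) to $\{[p',q,0]:p'\in U\}$, and then to $\{[p',q',0]:q'\in U'\}$ for each $p'\in U$. This shows that $r$ is constant on $U\times U'$.

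Let $X$ be the set of points of $\Delta\times\Delta$ that have no neighborhood on which $r$ is constant. This set is closed. Take $(p,q)\in X$ and any $P$ in its fiber. By the preceding paragraph, $r$ maps every neighborhood of $(p,q)$ onto a neighborhood of $r(p,q)$. Together with (A), this shows that $(I(P),r(p,q))$ is an interior point of $\mathcal D$. If $P_+,P_-\in\cP$ are close to $P$ and have a common index value $t$, it follows that $(t,I(\bar P_++\bar P_-))\in\mathcal D$, and so their midpoint has index $t$. Thus $I$ is flat in $\cP$ at all points near $P$.

Apply this with $P=[p,q,0]$. Near $P$, each level set is locally contained in a hyperplane of $\cP$. No such hyperplane contains $[p',q',0]$ for an open set of pairs $(p',q')$, because a bilinear form that vanishes on an open subset of $\Delta\times\Delta$ is zero. Hence all pairs near $(p,q)$ belong to $X$, and $X$ is open.

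By connectedness, $X$ is either empty or all of $\Delta\times\Delta$. In the first case $r$ is constant, which is Random Neutrality. In the second case $I$ is flat in $\cP$ everywhere. If $I(P)=I(P')$, then $I$ attains an extremum on the open segment between $P$ and $P'$, and by (B) it is constant on the segment. With Scale Invariance, this is Pooling Invariance.
\end{proof}

\section{Axiomatization of ALR}\label{sec:alr}

This section presents our third and fourth contributions. Section~\ref{sec:ordinal} gives the ordinal axiomatization, and Section~\ref{sec:onesided} generalizes Theorem IOSY. For $\theta\in[0,1]$, define
\[
\rho_\theta(M):=\theta\rho(M)+(1-\theta)\bigl(|M|-\rho(M)\bigr),\qquad
\kappa_\theta:=\frac{\sigma-\rho}{\rho_\theta}.
\]
Here $\kappa_1=I_L-1$, while $\kappa_{1/2}$ is twice the modularity of the table, and $\kappa_0$ is Cohen's kappa, which is also Newman's discrete assortativity coefficient. Note that $\rho_\theta=\rho_{V_\theta}$, where $V_\theta$ has diagonal entries $\theta$ and off-diagonal entries $1-\theta$.

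\begin{lemma}\label{lem:symmetry}
If $K_{A,V}$ satisfies Type Invariance, then $V$ is a positive multiple of some $V_\theta$, and $K_{A,V}=\alpha\kappa_\theta$ for some $\alpha\ne0$.
\end{lemma}

\begin{proof}
At uniform marginals, Type Invariance gives $\sigma_A(E^\pi)=\sigma_A(E)$ for small $E\in Z$, and hence for all $E\in Z$. We may thus replace $A$ by its average over all relabelings, which is a linear combination of the identity and $\one$. So $\sigma_A$ is a nonzero multiple of the trace on $Z$. Type Invariance at arbitrary marginals now shows that $p\T Vq$ is unchanged by relabeling. Hence $V$ has a constant diagonal and constant off-diagonal entries.
\end{proof}

We also use two facts about $\mathcal H^n$.
\begin{enumerate}
\item[(H1)] Under Continuity and Full Heterogamy, $I$ is constant on $\mathcal H^n$. Indeed, letting $\eps\downarrow0$ in $I(H'+\eps\one)\ge I(H)$ gives $I(H')\ge I(H)$ for all $H,H'\in\mathcal H^n$.
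\item[(H2)] On $\mathcal H^n$, the ratio $\rho(H)/|H|$ lies in $(0,1)$ and is not constant. It equals $1/n$ when all off-diagonal entries are equal, and it tends to zero when one entry tends to infinity.
\end{enumerate}

\subsection{Axiomatization of ALR based on aggregativity}\label{sec:ordinal}

We begin by listing all symmetric and monotone aggregative indices.

\begin{proposition}\label{prop:symmetric}
An index $I:\Mnpos\to\R$ satisfies Scale Invariance, Type Invariance, Marginal Monotonicity, Continuity, and Aggregativity if and only if it is a continuous, strictly increasing transformation of $I_{\tr}$ or of $\kappa_\theta$ for some $\theta\in[0,1]$.
\end{proposition}

\begin{proof}
The normalized trace satisfies Pooling Invariance. For $\theta\ne1/2$, we have $\kappa_\theta=(I_{L,V_\theta}-1)/(2\theta-1)$, and $\kappa_{1/2}$ belongs to case (ii) of Theorem~\ref{thm:weighted}. So all the listed indices are aggregative. The other axioms are immediate.

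Conversely, Marginal Monotonicity implies Responsiveness, so Theorem~\ref{thm:dichotomy} applies. If $I$ has the form in Theorem~\ref{thm:weighted}, Lemma~\ref{lem:symmetry} makes it a continuous, strictly monotone transformation of some $\kappa_\theta$. The transformation is increasing by Marginal Monotonicity.

Suppose instead that Pooling Invariance holds. By Type Invariance, each $P\in\cP$ has the same index as the average of the matrices $P^\pi$ over all $\pi$. This average depends only on $\sigma(P)$, so $I=f\circ I_{\tr}$ for a continuous $f:(0,1)\to\R$. By Marginal Monotonicity, $f(s')>f(s)$ whenever $s'$ is slightly larger than $s$. Hence $f$ attains its maximum on any compact interval only at the right endpoint, and $f$ is strictly increasing.
\end{proof}

\begin{theorem}\label{thm:alr}
An index $I:\Mn\to\R$ satisfies Scale Invariance, Type Invariance, Marginal Monotonicity, Aggregativity, Full Heterogamy, and Continuity if and only if it is a continuous, strictly increasing transformation of $I_L$ or of $I_{\tr}$. It satisfies these axioms and Random Neutrality if and only if it is such a transformation of $I_L$.
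\end{theorem}

\begin{proof}
Both $I_L$ and $I_{\tr}$ are continuous, scale invariant, and type invariant on $\Mn$. They vanish on $\mathcal H^n$ and are positive on $\Mnpos$. Together with Proposition~\ref{prop:symmetric}, this gives the ``if'' direction.

Conversely, Proposition~\ref{prop:symmetric} gives $I=f\circ K$ on $\Mnpos$, where $K=I_{\tr}$ or $K=\kappa_\theta$. At any $M\in\Mn$ where the denominator of $K$ is positive, Continuity gives
\[
I(M)=\lim_{\eps\downarrow0}f\bigl(K(M+\eps\one)\bigr),\qquad K(M+\eps\one)\to K(M).
\]
Hence $I(M)=f(K(M))$, once $f$ is extended by continuity to those endpoints of the interval $K(\Mnpos)$ that occur as values $K(M)$. The extension remains strictly increasing.

If $K=\kappa_\theta$, then (H1) shows that $K=-\rho/\rho_\theta$ is constant on $\mathcal H^n$. By (H2), this forces $\theta=1$. Thus $K$ is $I_L-1$ or $I_{\tr}$, and the representation holds on all of $\Mn$. Finally, $I_L(\bar M)=1$ is constant, whereas $I_{\tr}(\bar M)=\rho(M)/|M|$ is not. This proves the last statement.
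\end{proof}

\begin{remark}
Given Scale Invariance and Continuity, none of the other five axioms in the characterization of ALR can be omitted. Each of the following indices violates only the axiom named.
\begin{itemize}
\item Random Neutrality: $I_{\tr}$.
\item Full Heterogamy: $\kappa_{1/2}$.
\item Type Invariance: $I_{L,W}$, with $W$ diagonal and its diagonal entries positive and unequal.
\item Marginal Monotonicity: a constant index.
\item Aggregativity: the index equal to $\kappa_1$ where $\sigma\le\rho$ and to $\kappa_{1/2}$ where $\sigma\ge\rho$.
\end{itemize}
The last index satisfies One-Sided Pooling, so that axiom cannot replace Aggregativity in Theorem~\ref{thm:alr}.
\end{remark}

\begin{remark}
The same proof characterizes Cohen's kappa. Use the domain on which $\rho(M)<|M|$, and replace Full Heterogamy by the requirement that diagonal matrices with positive diagonal rank weakly above all positive matrices. On such diagonal matrices, $\kappa_\theta=(|M|-\rho)/\rho_\theta$ is constant only if $\theta=0$. Thus ALR and kappa differ in which extreme they hold fixed: all fully heterogamous markets tie under ALR, and all fully homogamous markets tie under kappa.
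\end{remark}

\subsection{Axiomatization of ALR based on one-sided pooling}\label{sec:onesided}

Under Random Neutrality and Marginal Monotonicity, Random Decomposability is one particular way of satisfying Aggregativity for a nonnegative index. On its own, however, it does not imply Aggregativity: IOSY's counterexample $(\sigma+|M|)/(2\rho)$ satisfies Random Decomposability but is absent from the list in Proposition~\ref{prop:symmetric}. We now give a result whose hypotheses follow directly from those of either part of Theorem IOSY.

\begin{proposition}\label{prop:onesided}
An index $I:\Mnpos\to\R$ satisfies Scale Invariance, Continuity, Responsiveness, Marginal Random Decomposability, and One-Sided Pooling if and only if
\begin{equation}\label{eq:onesided}
I=\frac{\sigma_A-\rho_A+\rho_B}{\rho_V}
\end{equation}
for a nonadditive matrix $A$, a real matrix $B$, and a weight matrix $V$.
\end{proposition}

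\begin{proof}
If $M$ and $M'$ share a type distribution on one side, then $\overline{M+M'}=\bar M+\bar M'$. The numerator and denominator of \eqref{eq:onesided} then both add under pooling, which gives One-Sided Pooling. The index is also continuous, scale invariant, and affine and nonconstant on every fiber. This gives the other axioms.

Conversely, Scale Invariance and Marginal Random Decomposability make $I$ affine on each fiber:
\[
I[p,q,E]=r(p,q)+c_{p,q}(E).
\]
The linear functional $c_{p,q}$ is nonzero by Responsiveness. Fix $(p,q)$. By One-Sided Pooling and Lemma~\ref{lem:convex}(b), on the slice that fixes $q$,
\[
\sgn\bigl(I[p',q,E]-r(p,q)\bigr)=\sgn\bigl(\ell_1(p')+\ell_2(E)\bigr),
\]
where $\ell_1$ is affine with $\ell_1(p)=0$, and $\ell_2$ is linear and nonzero. For $p'$ near $p$, the two affine functions of $E$ in this display have the same sign and change sign within the fiber of $(p',q)$. So $c_{p',q}$ is a positive multiple of $\ell_2$. The ray spanned by $c_{p,q}$ is therefore locally constant in $p$, and hence constant in $p$. Likewise, it is constant in $q$. Thus $c_{p,q}=\sigma_A/v(p,q)$ on $Z$, for a nonadditive $A$ and a continuous function $v>0$.

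Choose $G\in Z$ with $\sigma_A(G)=1$, and fix $(p^*,q^*)$. For $(p,q)$ near $(p^*,q^*)$ and $t$ near $r(p^*,q^*)$, the matrix $[p,q,xG]$ with $x=v(p,q)(t-r(p,q))$ is positive and has index $t$. No other $x$ gives this index. Since level sets in slices are convex, $tv-vr$ is affine in $p$ and in $q$ separately near $(p^*,q^*)$. Using two values of $t$, we see that the same holds for $v$ and for $vr$.

A locally affine function on $\Delta$ is affine. Hence $v=p\T Vq$ and $vr=p\T Bq$ on all of $\Delta\times\Delta$, for some matrices $V$ and $B$. Since $v>0$, the matrix $V$ is a weight matrix.
\end{proof}

\begin{theorem}\label{thm:onesided}
An index $I:\Mn\to\R$ satisfies Scale Invariance, Type Invariance, Marginal Monotonicity, Marginal Random Decomposability, One-Sided Pooling, Full Heterogamy, and Continuity if and only if
\[
I=\alpha\frac{\sigma}{\rho_\theta}+\beta
\]
for some $\alpha>0$, $\beta\in\R$, and $\theta\in(0,1]$. It satisfies these axioms and Random Neutrality if and only if $I=\alpha I_L+\beta$ with $\alpha>0$.
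\end{theorem}

\begin{proof}
For $\theta>0$, the function $\rho_\theta$ is positive on $\Mn$, and the displayed index has the form \eqref{eq:onesided}. Proposition~\ref{prop:onesided} gives Marginal Random Decomposability and One-Sided Pooling, and the other axioms are immediate.

Conversely, Proposition~\ref{prop:onesided} gives $I=K_{A,V}+\rho_B/\rho_V$ on $\Mnpos$. The second term equals $I(\bar M)$, so both terms satisfy Type Invariance. By Lemma~\ref{lem:symmetry}, we may take $V=V_\theta$ and $K_{A,V}=\alpha\kappa_\theta$. Marginal Monotonicity gives $\alpha>0$. The function $\rho_B$ is also unchanged by relabeling, so it is a linear combination of $\rho$ and $|M|-\rho$. Therefore
\[
I(M)=\frac{\alpha\sigma(M)+\beta_0\rho(M)+\beta_1(|M|-\rho(M))}{\rho_\theta(M)}
\]
for some constants $\beta_0,\beta_1$. By Continuity, this holds at every $M\in\Mn$ with $\rho_\theta(M)>0$.

By (H1), $I$ takes a constant value $\beta$ on $\mathcal H^n$. By (H2), it follows that $(\beta_0,\beta_1)=\beta(\theta,1-\theta)$, which gives the stated formula. If $\theta=0$, the index would be unbounded near a matrix supported on one diagonal cell, contrary to Continuity. Finally, $I(\bar M)=\alpha\rho(M)/\rho_\theta(M)+\beta$ is constant exactly when $\theta=1$.
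\end{proof}

\begin{remark}
The substantive directions of Theorem IOSY are special cases of Theorem~\ref{thm:onesided}.

For part (a), $\rho$ adds across markets that share a type distribution on one side. So Random Decomposability implies One-Sided Pooling and Marginal Random Decomposability, and $I=\alpha\sigma/\rho_\theta+\beta$. With Continuity, it also makes $\rho I$ linear. The slope of $\rho I$ along the change in Marginal Monotonicity is $2\alpha\rho/\rho_\theta$, which is constant only if $\theta=1$. Then $\beta\rho$ is linear, so $\beta=0$.

For part (b), rescale each matrix so that $\rho=1$. Random-Benchmark Monotonicity then makes $I$ a nondecreasing function of $I_L$. This implies Type Invariance, Full Heterogamy, One-Sided Pooling, and Random Neutrality. Hence $I=\alpha I_L+\beta$, and nonnegativity on $\mathcal H^n$ gives $\beta\ge0$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

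This paper derives ALR and its weighted versions from an ordinal requirement on how sorting within and between markets combines. The linear numerator, the division by its random-matching value, and the existence of similarity weights all follow from the axioms. The same requirement accounts for the normalized trace, modularity, and kappa, and simple additional axioms separate ALR from each of them.

The results also apply to IOSY's configuration-based many-to-many ALR, which is the weighted ALR of the table of links. They do not cover IOSY's simple-graph index, which depends on individual degrees as well as on that table. We leave its axiomatization open.

\begin{thebibliography}{99}

\bibitem[Chew(1983)]{chew1983}
Chew, S.~H. (1983). A generalization of the quasilinear mean with applications to the measurement of income inequality and decision theory resolving the Allais paradox. \emph{Econometrica}, 51:1065--1092.

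\bibitem[Chiappori et~al.(2025)]{chiappori2025changes}
Chiappori, P.-A., Costa~Dias, M., Meghir, C., and Zhang, H. (2025). Changes in marital sorting: Theory and evidence from the US. \emph{Journal of Political Economy}, 133. Also NBER Working Paper 33354.

\bibitem[Choi and Kim(2025)]{choi2025}
Choi, J. and Kim, J. (2025). Sorting in the marriage market: A new approach to measuring assortative mating. IZA Discussion Paper 17956.

\bibitem[Cohen(1960)]{cohen1960}
Cohen, J. (1960). A coefficient of agreement for nominal scales. \emph{Educational and Psychological Measurement}, 20:37--46.

\bibitem[Cohen(1968)]{cohen1968}
Cohen, J. (1968). Weighted kappa: Nominal scale agreement with provision for scaled disagreement or partial credit. \emph{Psychological Bulletin}, 70:213--220.

\bibitem[Dekel(1986)]{dekel1986}
Dekel, E. (1986). An axiomatic characterization of preferences under uncertainty: Weakening the independence axiom. \emph{Journal of Economic Theory}, 40:304--318.

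\bibitem[Eika et~al.(2019)]{eika2019}
Eika, L., Mogstad, M., and Zafar, B. (2019). Educational assortative mating and household income inequality. \emph{Journal of Political Economy}, 127:2795--2835.

\bibitem[Foster and Shneyerov(2000)]{foster2000}
Foster, J.~E. and Shneyerov, A.~A. (2000). Path independent inequality measures. \emph{Journal of Economic Theory}, 91:199--222.

\bibitem[Greenwood et~al.(2014)]{greenwood2014}
Greenwood, J., Guner, N., Kocharkov, G., and Santos, C. (2014). Marry your like: Assortative mating and income inequality. \emph{American Economic Review}, 104(5):348--353.

\bibitem[Imamura et~al.(2025)]{imamura2025}
Imamura, K., Otani, S., Sugano, T., and Yokote, K. (2025). Measuring assortativeness: Axiomatic foundations and evidence from a Japanese marriage agency platform. arXiv:2512.21465, revised 2026.

\bibitem[Mironov and Prokhorenkova(2024)]{mironov2024}
Mironov, M. and Prokhorenkova, L. (2024). Revisiting graph homophily measures. arXiv:2412.09663.

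\bibitem[Newman(2003)]{newman2003}
Newman, M.~E.~J. (2003). Mixing patterns in networks. \emph{Physical Review E}, 67:026126.

\bibitem[Newman and Girvan(2004)]{newman2004}
Newman, M.~E.~J. and Girvan, M. (2004). Finding and evaluating community structure in networks. \emph{Physical Review E}, 69:026113.

\bibitem[Shorrocks(1984)]{shorrocks1984}
Shorrocks, A.~F. (1984). Inequality decomposition by population subgroups. \emph{Econometrica}, 52:1369--1385.

\end{thebibliography}

\end{document}
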